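\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Complete non-proper minimal planes embedded in $\mathrm{Sol}_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

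\begin{document}

\begin{abstract}
We construct complete embedded minimal planes in the Thurston geometry $\Sol$ which are not proper. Since the Cheeger constant of $\Sol$ vanishes, they disprove the conjecture of Coskunuzer, Meeks and Tinaglia that extends the Colding--Minicozzi properness theorem to homogeneous three-manifolds. The surfaces are singly periodic, and each of them accumulates on two minimal planes. The fundamental piece is a limit of least-area disks trapped between two translates of a Jenkins--Serrin graph, and it is continued by Schwarz reflection. A change of sign in the flux of the graph prevents the disks from splitting in the limit.
\end{abstract}

\maketitle

\section{Introduction}

A complete minimal surface immersed in $\R^3$ need not be proper: Nadirashvili~\cite{Na} found a complete minimal disk inside a ball. Embedded surfaces are more rigid. Colding and Minicozzi~\cite{CM} proved that a complete embedded minimal surface of finite topology in $\R^3$ is proper, which solved the embedded Calabi--Yau problem for such surfaces. Meeks and Rosenberg~\cite{MR} reached the same conclusion for surfaces with positive injectivity radius, and Meeks and Tinaglia~\cite{MT} for surfaces of finite topology and non-zero constant mean curvature. A recent preprint of Tan, Xiao and Yan~\cite{TXY} gives a bounded complete embedded example of infinite genus.

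The theorem of Colding and Minicozzi fails in some other homogeneous spaces. Complete non-proper embedded minimal planes were constructed in $\h^3$ by Coskunuzer~\cite{Co} and in $\h^2\times\R$ by Rodr\'iguez and Tinaglia~\cite{RT}. Castro-Infantes~\cite{CI} obtained non-proper examples in $\widetilde{\mathrm{SL}}_2(\R)$. Coskunuzer, Meeks and Tinaglia found non-proper embedded planes of any constant mean curvature $H\in[0,1)$ in $\h^3$~\cite{CMT1}, and of any $H\in(0,\frac12)$ in $\h^2\times\R$~\cite{CMT2}. All these examples satisfy $2H<\Ch(X)$, where
\[
\Ch(X)=\inf\left\{\frac{\Area(\partial B)}{\Vol(B)}:\ B\subset X\text{ a compact domain}\right\}
\]
is the Cheeger constant of the ambient space $X$. The introduction of~\cite{CMT2} proposes that this inequality is the exact dividing line.

\begin{conj}[Coskunuzer, Meeks and Tinaglia]
Let $X$ be a simply-connected homogeneous three-manifold.
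\begin{enumerate}[\rm (a)]
\item If $H\geq\frac12\Ch(X)$, then any complete connected surface of constant mean curvature $H$ embedded in $X$, with finite topology or with positive injectivity radius, is proper.
\item If $0\leq H<\frac12\Ch(X)$, then $X$ contains a complete non-proper embedded plane of constant mean curvature $H$.
\end{enumerate}
\end{conj}

We show that part (a) is false. Recall that $\Sol$ is $\R^3$ with the metric
\[
e^{2z}dx^2+e^{-2z}dy^2+dz^2 .
\]
The box $[0,e^r]^2\times[-r,r]$ has volume $2re^{2r}$ and boundary area at most $6e^{2r}$, so $\Ch(\Sol)=0$. The conjecture therefore predicts that complete embedded minimal planes in $\Sol$ are proper, as they are in $\R^3$.

\begin{teo}\label{th:main}
There exists $h_0>0$ such that, for every $h\in(0,h_0)$, there is a complete embedded minimal surface $\Sigma\subset\Sol$ with the following properties:
\begin{enumerate}
\item $\Sigma$ is diffeomorphic to $\R^2$.
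\item $\Sigma$ contains the geodesics $L_j=\{x=0,\ y=jh\}$, $j\in\Z$, and it is invariant by the translation $(x,y,z)\mapsto(x,y+2h,z)$.
\item $\Sigma$ lies in the open set $\cU=\{|x|<1+3e^{-z}\}$, and its closure in $\Sol$ is $\Sigma\cup\partial\cU$.
\end{enumerate}
In particular, $\Sigma$ is not proper.
\end{teo}

Meeks and P\'erez~\cite{MP} proved that a complete embedded minimal surface of finite topology in a homogeneous three-manifold has positive injectivity radius. Hence our surfaces satisfy both hypotheses in (a).

\begin{cor}
Part {\rm (a)} of the conjecture fails for $X=\Sol$ and $H=0$, both for surfaces of finite topology and for surfaces with positive injectivity radius.
\end{cor}

To our knowledge, these are the first complete non-proper embedded minimal surfaces of finite topology in a simply-connected homogeneous three-manifold with zero Cheeger constant.

The scheme of the proof comes from the work of Castro-Infantes and Rodr\'iguez on minimal surfaces of finite total curvature in $\h^2\times\R$~\cite[Section~5]{CIR}. They do not ask the fundamental piece of their surfaces to be a graph. They obtain it as a limit of Meeks--Yau solutions of compact Plateau problems, use graphs with infinite boundary values only as barriers, and then reflect about the geodesics in the boundary. The source of non-properness is that of~\cite{RT}: the translates of a graph with infinite boundary values accumulate.

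Two new difficulties appear in $\Sol$. First, the examples in~\cite{RT} wind around an axis of rotation which is an orbit of the translations, whereas the orbits of our translations are not geodesics. We therefore prescribe only two lines of a helicoidal surface, half a turn apart, and leave its axis free. The barriers are chosen to contain these lines, so the reflected surface is embedded. Second, the free axis could escape to infinity in the limit, and the barriers alone do not prevent this. We construct a barrier whose flux across the lines changes sign exactly once, and we use a calibration argument to keep the two lines connected inside a fixed compact set.

Section~\ref{sec:pre} fixes the model and states the results that we quote. The barrier is constructed in Section~\ref{sec:graph}. Section~\ref{sec:plateau} deals with the compact Plateau problems, and in Section~\ref{sec:examples} we pass to the limit and prove Theorem~\ref{th:main}.

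\section{Preliminaries}\label{sec:pre}

We replace $z$ by $s=e^{-z}$. Then $\Sol=\Pi\times\R$, where $\Pi=\{(x,s):s>0\}$, with the metric
\[
\frac{dx^2+ds^2}{s^2}+s^2dy^2
\]
and the volume element $s^{-1}dx\,ds\,dy$. We write $\pi(x,s,y)=(x,s)$. The \emph{fibers} of $\pi$ are the orbits of the Killing field $\partial_y$. On $\Pi$, gradients, divergences, lengths and convexity are always understood in the Euclidean sense. The symbol $\la\cdot,\cdot\ra$ is reserved for the metric of $\Sol$.

\medskip

\textbf{Walls}: If $\gamma\subset\Pi$ is a curve with Euclidean arc length $\sigma$, the area element of $\pi^{-1}(\gamma)$ is $d\sigma\,dy$. Hence $\pi^{-1}(\gamma)$ is minimal when $\gamma$ is straight, and we then call it a \emph{wall}. The map $(x,s,y)\mapsto(0,s,y)$ onto the wall $\{x=0\}$ does not increase lengths or areas.

\medskip

\textbf{Graphs}: The graph $y=u(x,s)$ has area element $W\,dx\,ds$, where $W=W_u=\sqrt{s^{-4}+|\nabla u|^2}$. It is minimal if and only if
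\begin{equation}\label{eq:mse}
\dv F=0,\qquad F=\frac{\nabla u}{W}.
\end{equation}
Note that $|F|<1$. The equation does not involve $u$ itself, so the usual comparison principle holds. The translates of a minimal graph along the fibers form a foliation. Its unit normal
\begin{equation}\label{eq:N}
N=\frac{1}{s^3W}\,\partial_y-\frac{s}{W}\,(u_x\partial_x+u_s\partial_s)
\end{equation}
is divergence free in $\Sol$, and $\la N,\partial_y\ra=1/(sW)$. If $\gamma\subset\Pi$ has Euclidean unit normal $\mathbf n$, the flux of $N$ across $\pi^{-1}(\gamma)$ in the direction of $\mathbf n$ has density
\begin{equation}\label{eq:flux}
-(F\cdot\mathbf n)\,d\sigma\,dy .
\end{equation}

The planes $\{y=c\}$ are minimal graphs. The maximum principle with these planes and with parallel walls gives a \emph{convex hull property}: if $K\subset\Pi$ is compact and convex, a compact minimal surface with boundary in $K\times[a,b]$ is contained in $K\times[a,b]$.

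\medskip

\textbf{Axes of rotation}: The isometry $(x,s,y)\mapsto(-x,s,2c-y)$ is the half-turn about the geodesic $\{x=0,\ y=c\}$. By the Schwarz reflection principle, a minimal surface which is smooth up to a boundary arc in this geodesic is continued smoothly by its image under the half-turn.

\medskip

We will use three known results. The first one can be found in~\cite[Section~3]{Ng}; see also~\cite{DMN} for general Killing graphs.

\begin{teo}\label{th:dirichlet}
On a compact convex polygon contained in $\Pi$, equation~\eqref{eq:mse} has a unique solution with given continuous boundary values. A locally uniformly bounded sequence of solutions on a domain of $\Pi$ has a subsequence converging smoothly on compact sets to a solution.
\end{teo}

\begin{teo}[Meeks and Yau \cite{MY}]\label{th:MY}
Let $B$ be a compact domain in a Riemannian three-manifold, homeomorphic to a ball and bounded by finitely many smooth minimal faces which meet at interior angles less than $\pi$. Let $\Gamma\subset\partial B$ be a piecewise smooth Jordan curve. Then $\Gamma$ bounds a disk of least area among the disks in $B$. This is an embedded minimal disk, and either it lies in $\partial B$ or its interior is disjoint from $\partial B$.
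\end{teo}

\begin{teo}[see {\cite[Theorem 1.1]{Wh}}]\label{th:compact}
Let $\Sigma_n$ be properly embedded minimal surfaces in an open subset of a Riemannian three-manifold, with area and genus uniformly bounded on compact sets. Then a subsequence converges, locally in the Hausdorff sense, to a smooth properly embedded minimal surface. Along each component of the limit, the convergence is smooth with finite multiplicity outside a discrete set, and it is smooth everywhere if the multiplicity is one.
\end{teo}

We also recall that two minimal surfaces which meet at a point, and do not coincide near it, intersect along curves through that point. The intersection is transverse except at isolated points.

\section{A Jenkins--Serrin graph whose flux changes sign}\label{sec:graph}

Consider the convex domain
\[
\Omega=\{(x,s)\in\Pi:\ |x|<1+3s\},
\]
so that $\cU=\pi^{-1}(\Omega)$. It is exhausted by the trapezoids
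\[
\Omega_n=\{\tfrac1n<s<n,\ |x|<1+3s-\tfrac1n\},\qquad n\geq4 .
\]
For a subset $A$ of $\Pi$ or of $\Sol$, we write $A^\pm=A\cap\{\pm x>0\}$. We call $\ell$ the ray $\{x=1+3s,\ s>0\}$. The goal of this section is the following result.

\begin{prop}\label{prop:graph}
There is a solution $u$ of~\eqref{eq:mse} on $\Omega$ such that:
\begin{enumerate}
\item $u(-x,s)=-u(x,s)$.
\item $u$ tends to $+\infty$ at every point of $\ell$.
\item The function $k(s)=(u_x/W)(0,s)$ takes both signs, and there is $s_0>0$ such that $k\leq0$ on $(0,s_0]$ and $k\geq0$ on $[s_0,\infty)$.
\end{enumerate}
\end{prop}

The barriers are simpler in terms of $U=su$. Put $P=sU_s-U$. Then $u_x=U_x/s$ and $u_s=P/s^2$, and a direct computation gives $s^5W^3\dv F=\cM U$, where
\begin{equation}\label{eq:M}
\cM U=(1+P^2)\,U_{xx}-2sPU_x\,U_{xs}+(1+s^2U_x^2)\,U_{ss}.
\end{equation}
In particular, affine functions $U$ are solutions. We call $U$ a supersolution if $\cM U\leq0$ and a subsolution if $\cM U\geq0$. The comparison principle applies to them after division by $s$.

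We will use the variable $\xi=(x-1)/s$. It is less than $3$ on $\Omega$ and equal to $3$ on $\ell$.

\begin{lem}\label{l:barriers}
Define
\[
\overline Y(\xi)=\begin{cases}\dfrac{4}{1-\xi},&\xi\leq-1,\\[2mm] \dfrac{12}{3-\xi}-1,&-1\leq\xi<3,\end{cases}
\qquad\qquad \underline Y(\xi)=-\log(3-\xi).
\]
Then $\overline Y(\xi)$ is a positive continuous function, it is a supersolution where $\xi\neq-1$, and the derivative of $\overline Y$ jumps down at $-1$. The function $\underline Y(\xi)$ is a subsolution where $0\leq\xi<3$. Moreover, $\underline Y\leq\overline Y$.
\end{lem}

\begin{proof}
For $U=Y(\xi)$, formula~\eqref{eq:M} becomes
\[
s^2\cM U=(1+\xi^2+Y^2)\,Y''-2YY'^2+2\xi Y' .
\]
If $Y=\frac{a}{c-\xi}+b$, the right-hand side is $\frac{2a}{(c-\xi)^3}(1+c\xi+bY)$. For the first branch of $\overline Y$, the last factor is $1+\xi\leq0$. For the second one, with $\tau=3-\xi$, it is $11-3\tau-12/\tau\leq-1$. Both branches take the value $2$ at $\xi=-1$, and their slopes there are $1$ and $\frac34$.

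For $Y=\underline Y$ the right-hand side is $\tau^{-2}\big((Y-1)^2+\xi^2+2\xi\tau\big)$, which is non-negative when $\xi\geq0$. Finally, $\underline Y$ is positive only if $\tau<1$, and then $\log(1/\tau)\leq12/\tau-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
For $x\geq0$ set
\[
\varphi=-x\,\min\{1,\,2(1-x-s)_+\}+\underline Y(\xi)_+ ,
\]
where $t_+=\max\{t,0\}$. The second term vanishes unless $x>1+2s$. Thus $\varphi=0$ on $\{x=0\}$, and we extend $\varphi$ to a continuous function on $\Omega$ which is odd in $x$. On $\Omega^+$ we have $-x\leq\varphi\leq\overline Y(\xi)$.

Let $u_n$ be the solution on $\Omega_n$ with boundary values $\varphi/s$, and let $U_n=su_n$. By uniqueness $u_n$ is odd in $x$, so it vanishes on $\{x=0\}$. We claim that
\begin{equation}\label{eq:bounds}
-x\leq U_n\leq\overline Y(\xi)\ \text{ on }\Omega_n^+,\qquad U_n\geq\underline Y(\xi)\ \text{ on }\Omega_n\cap\{x\geq1\}.
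\end{equation}
The first inequality follows by comparison with the solution $-x$. For the second one, the maximum of $(U_n-\overline Y(\xi))/s$ is attained on the boundary of $\Omega_n^+$ or on the line $\xi=-1$. It cannot be attained at an interior point on that line, because the derivative of $\overline Y$ jumps down there. Hence it is non-positive. The third inequality follows by comparison, since $\underline Y(\xi)=-\log3<-1\leq U_n$ on $\{x=1\}$.

By Theorem~\ref{th:dirichlet}, a subsequence of $u_n$ converges to a solution $u$ on $\Omega$. The function $U=su$ satisfies the bounds~\eqref{eq:bounds}, and items (1) and (2) follow. We prove item (3) in three steps.

\medskip

\emph{Step 1: there are no $s_1<s_2$ with $k(s_1)>0>k(s_2)$.} This is an argument of Rad\'o type. If such points exist, then $\partial_xu_n(0,s_1)>0>\partial_xu_n(0,s_2)$ for some large $n$. By the maximum principle, there is a path in $\Omega_n^+\cap\{u_n>0\}$ from $(0,s_1)$ to a boundary point $p_+$ with $\varphi(p_+)>0$. Likewise, there is a path in $\Omega_n^+\cap\{u_n<0\}$ from $(0,s_2)$ to a boundary point $p_-$ with $\varphi(p_-)<0$. The point $p_-$ lies on the segment $\{s=\frac1n,\ 0<x<1\}$, while $p_+$ lies in $\{x>1\}$. So the points $(0,s_2),(0,s_1),p_-,p_+$ appear in this cyclic order on the boundary of $\Omega_n^+$. Then the two paths meet, which is impossible.

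\medskip

\emph{Step 2: $k(s)<0$ for small $s$.} Let $T_\delta=\{x\geq0,\ s\geq0,\ x^2+s^2\leq\delta^2\}$. Take a smooth function $\R\to[0,1]$ which vanishes near $0$ and equals $1$ outside $[-\frac12,\frac12]$, and let $\psi(x,s)$ be its Poisson integral evaluated at $(x+is)^2$. Then $\psi\geq0$ is harmonic and smooth on $T_1$. It is positive on the closed circular arc in $\partial T_1$, and it vanishes on both axes near the origin. For a large constant $\lambda$, the function
\[
V=-\tfrac12x-\tfrac12x^2+\lambda\psi
\]
satisfies $V\geq6$ on that arc. Moreover, $V\geq-x$ and $\Delta V=-1$ on $T_1$, $V(0,s)=0$ for small $s$, and $V_x(0,0)=-\frac12$.

Let $V_\delta(x,s)=\delta V(x/\delta,s/\delta)$. By~\eqref{eq:M}, $\cM V_\delta=-\delta^{-1}+O(\delta)$ on $T_\delta$. Fix $\delta\leq\frac14$ so that $V_\delta$ is a supersolution. On the two straight sides of $T_\delta\cap\Omega_n^+$ we have $U_n=-x\leq V_\delta$. On the circular side, \eqref{eq:bounds} gives
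\[
U_n\leq\frac{4s}{1+s-x}\leq6\delta\leq V_\delta .
\]
Therefore $U_n\leq V_\delta$ on $T_\delta\cap\Omega_n^+$, and in the limit $U\leq V_\delta$. For small $s$ both functions vanish at $(0,s)$, so $U_x(0,s)\leq\partial_xV_\delta(0,s)<0$.

\medskip

\emph{Step 3: $k$ is positive somewhere.} We use the flux argument of Jenkins and Serrin~\cite{JS}. Let $\eta\geq0$ be a Lipschitz function with compact support in $\Pi$, and let $\zeta_m=\min\{u_+/m,1\}$ on $\Omega^+$. The function $\eta(1-\zeta_m)$ vanishes near $\ell$, and $\zeta_m=0$ on $\{x=0\}$. We multiply~\eqref{eq:mse} by $\eta(1-\zeta_m)$ and integrate over $\Omega^+$. Since $F\cdot\nabla u\geq|\nabla u|-s^{-2}$, we get
\begin{align*}
\int_0^\infty\eta(0,s)\,k(s)\,ds&=\int_{\Omega^+}\eta\,F\cdot\nabla\zeta_m-\int_{\Omega^+}(1-\zeta_m)\,F\cdot\nabla\eta\\
&\geq\int_{\Omega^+}\eta\,|\nabla\zeta_m|-\frac1m\int_{\Omega^+}\frac{\eta}{s^2}-\int_{\Omega^+}|\nabla\eta| .
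\end{align*}
If $\mathbf n$ is the constant outer unit normal to $\ell$, then
\[
\int_{\Omega^+}\eta\,|\nabla\zeta_m|\geq\int_{\Omega^+}\eta\,\nabla\zeta_m\cdot\mathbf n=\int_\ell\eta-\int_{\Omega^+}\zeta_m\nabla\eta\cdot\mathbf n,
\]
and the last integral tends to zero as $m\to\infty$. Hence
\[
\int_0^\infty\eta(0,s)\,k(s)\,ds\geq\int_\ell\eta-\int_{\Omega^+}|\nabla\eta| .
\]
Now let $\eta$ approximate, on $\Omega^+$, the characteristic function of the quadrilateral with vertices $(0,1)$, $(4,1)$, $p$ and $(0,r)$, where $r>1$ and $p\in\ell$ is far away. This gives
\[
\int_1^rk\,ds\geq|p-(4,1)|-4-|p-(0,r)| .
\]
As $p$ diverges along $\ell$, the right-hand side tends to $(r-13)/\sqrt{10}-4$, which is positive for large $r$.

\medskip

The three steps show that item (3) holds with $s_0=\inf\{s:k(s)>0\}$.
\end{proof}

\section{Least-area disks between two translates of the graph}\label{sec:plateau}

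From now on $u$, $k$ and $s_0$ are given by Proposition~\ref{prop:graph}, and $W$, $F$, $N$ refer to this function $u$. On $\cU$ we use the coordinates $(x,s,v)\in\Omega\times\R$, where
\[
v=y-u(x,s).
\]
Given $h>0$, the minimal graph $G_j=\{v=jh\}$ contains the geodesic $L_j$. Since $u$ is odd, the half-turn about $L_j$ preserves $\cU$ and reads
\[
\rho_j(x,s,v)=(-x,s,2jh-v).
\]
The group generated by $\rho_0$ and $\rho_1$ acts simply transitively on the set of slabs $\{jh\leq v\leq(j+1)h\}$, $j\in\Z$.

\subsection{The Plateau problems}

Fix a smooth function $\chi_0:\R\to[0,1]$ which vanishes on $(-\infty,0]$ and equals $1$ on $[\frac16,\infty)$. Define
\[
\chi(x,s)=\chi_0\Big(\frac{s-s_0}{|x|}\Big).
\]
This function extends smoothly to $\Omega\setminus\{(0,s_0)\}$, with $\chi(0,s)=0$ for $s<s_0$ and $\chi(0,s)=1$ for $s>s_0$. On $\Omega$, its gradient is supported in the bounded set $\{s_0\leq s\leq2s_0+\frac13\}$, and $|\nabla\chi|$ is at most a constant divided by the distance to $(0,s_0)$. Hence $|\nabla\chi|$ is integrable on $\Omega$. Put
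\[
\varepsilon(h)=2\int_{\Omega^+}\big(W_{u+h\chi}-W-h\,F\cdot\nabla\chi\big)\,dx\,ds .
\]
The area integrand is a smooth, convex and $1$-Lipschitz function of the gradient. So the expression in parentheses lies between $0$ and $2h|\nabla\chi|$, and it is $O(h^2)$ at each point. By dominated convergence,
\begin{equation}\label{eq:oh}
\lim_{h\to0}\frac{\varepsilon(h)}{h}=0 .
\end{equation}

For large $n$, consider the domain $B_n=\{(x,s)\in\overline\Omega_n,\ 0\leq v\leq h\}$. Its faces lie in $G_0$, $G_1$ and four walls, and they meet at angles less than $\pi$. Let $D_n'\subset B_n$ be the closure of the union of the two graphs
\[
v=h\chi\ \text{ over }\Omega_n^+,\qquad v=h(1-\chi)\ \text{ over }\Omega_n^- .
\]
Their closures meet exactly along the segment $\{(0,s_0)\}\times[0,h]$. Thus $D_n'$ is a piecewise smooth disk, shaped like half a turn of a helicoid. Its boundary $\Gamma_n\subset\partial B_n$ consists of $L_0\cap B_n$, $L_1\cap B_n$ and one arc over each of $(\partial\Omega_n)^+$ and $(\partial\Omega_n)^-$.

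Let $D_n$ be a least-area disk in $B_n$ bounded by $\Gamma_n$, given by Theorem~\ref{th:MY}. It does not lie in $\partial B_n$, because both components of $\partial B_n\setminus\Gamma_n$ contain parts of edges. Hence its interior lies in the interior of $B_n$. Along the open segments of $L_0$ and $L_1$ over $\Omega_n$, the disk is smooth up to the boundary~\cite{HH}. By the boundary maximum principle it has no branch points there, and it is transverse to $G_0$ and $G_1$.

The disk $D_n$ divides $B_n$ into two regions. Let $E_n$ be the one adjacent to $G_0^+$ and $G_1^-$; the other one is adjacent to $G_0^-$ and $G_1^+$. Let $\nu$ be the unit normal to $D_n$ pointing out of $E_n$. Off the set $\{x=0\}$, which meets $D_n$ in a set of zero area, we define
\[
\widetilde N=\sgn(x)\,N,\qquad \mathbf e=1-\la\widetilde N,\nu\ra=\tfrac12|\widetilde N-\nu|^2 .
\]
The integral of $\mathbf e$ is the excess of $D_n$ with respect to the calibration $\widetilde N$. Finally, let $S_n=B_n\cap\{x=0\}$, and let $A_n\subset S_n$ be the symmetric difference of $S_n\cap E_n$ and $S_n\cap\{s>s_0\}$.

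\begin{lem}\label{l:energy}
For all large $n$,
\[
\int_{D_n}\mathbf e+2\int_{A_n}|k|\,ds\,dy\leq\varepsilon(h).
\]
\end{lem}

\begin{proof}
Set
\[
c_n=\int_{\Omega_n^+}W\,dx\,ds+h\int_{(\partial\Omega_n)^+}\chi\,F\cdot\mathbf n\,d\sigma ,
\]
where $\mathbf n$ is the outer normal to $\Omega_n$. The boundary of $E_n^+$ consists of $D_n^+$, the graph $G_0$ over $\Omega_n^+$, the part $\{0\leq v\leq h\chi\}$ of the walls over $(\partial\Omega_n)^+$, and $S_n\cap E_n$. The divergence theorem for $N$ and formula~\eqref{eq:flux} give
\[
\int_{D_n^+}\la\widetilde N,\nu\ra=c_n-\int_{S_n\cap E_n}k\,ds\,dy .
\]
The isometry $(x,s,v)\mapsto(-x,s,h-v)$ preserves $B_n$, $\Gamma_n$ and $\widetilde N$, and it exchanges $G_0^+$ and $G_1^-$. So the same identity holds for $D_n^-$, and
\begin{equation}\label{eq:areaD}
\Area(D_n)=\int_{D_n}\mathbf e+2c_n-2\int_{S_n\cap E_n}k\,ds\,dy .
\end{equation}
The two halves of $D_n'$ are exchanged by that isometry. Integrating by parts and using~\eqref{eq:mse}, we obtain
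\begin{align*}
\Area(D_n')&\leq2\int_{\Omega_n^+}\big(W+h\,F\cdot\nabla\chi\big)\,dx\,ds+\varepsilon(h)\\
&=2c_n-2\int_{S_n\cap\{s>s_0\}}k\,ds\,dy+\varepsilon(h).
\end{align*}
Now $\Area(D_n)\leq\Area(D_n')$. By item (3) of Proposition~\ref{prop:graph}, the integral of $k$ over $S_n\cap\{s>s_0\}$ minus its integral over $S_n\cap E_n$ equals $\int_{A_n}|k|$. Together with~\eqref{eq:areaD}, this proves the lemma.
\end{proof}

To convert the excess into area we count intersections with the fibers. Consider the field $Z=\sgn(x)\,sW\partial_y$, which satisfies $\la Z,\widetilde N\ra=1$. Let $K\subset\Omega$ be compact and let $\Lambda=\max_Ks^2W$, so that $|Z|\leq\Lambda$ over $K$. Then
\[
1-\la Z,\nu\ra=\la Z,\widetilde N-\nu\ra\leq\Lambda|\widetilde N-\nu|\leq\tfrac12+\Lambda^2\mathbf e ,
\]
that is,
\begin{equation}\label{eq:pointwise}
\tfrac12-\la Z,\nu\ra\leq\Lambda^2\mathbf e\qquad\text{on }D_n\cap\pi^{-1}(K).
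\end{equation}
Almost every fiber is transverse to $D_n$. Given a Borel set $C\subset D_n$, let $d_C(p)$ be the number of points of $C$ over $p$, counted with the sign of $\la Z,\nu\ra$. The area formula gives
\begin{equation}\label{eq:count}
\int_C\la Z,\nu\ra=\int_{\Omega_n}d_C\,W\,dx\,ds .
\end{equation}
Along a fiber we alternately leave and enter $E_n$. So the signs alternate, and $d_{D_n}=1$ almost everywhere. Integrating~\eqref{eq:pointwise} and using Lemma~\ref{l:energy}, we get the following bound.

\begin{cor}\label{cor:area}
For every compact set $K\subset\Omega$ and all large $n$,
\[
\Area\big(D_n\cap\pi^{-1}(K)\big)\leq2\int_KW\,dx\,ds+2\Lambda^2\varepsilon(h).
\]
\end{cor}

\subsection{The two lines stay connected}

Choose compact intervals $J_1\subset(0,s_0)$ and $J_2\subset(s_0,\infty)$ of positive length, with $k<0$ on $J_1$ and $k>0$ on $J_2$. Choose an open interval $I\supset J_1\cup J_2$ with compact closure in $(0,\infty)$. There are $\delta\in(0,1)$ and $\kappa>0$ such that $|k|\geq\kappa$ on $J_1\cup J_2$ and $|u_x|\geq\kappa$ on $[-\delta,\delta]\times(J_1\cup J_2)$. Put
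\[
R=(-\delta,\delta)\times I,\qquad Q=\{(x,s)\in R,\ 0<v<h\},
\]
and let $\Lambda$ be the constant associated with $K=\overline R$. None of $R$, $\kappa$, $\Lambda$ depends on $h$ or $n$. By~\eqref{eq:oh}, there is $h_0>0$ such that every $h\in(0,h_0)$ satisfies
\begin{equation}\label{eq:h0}
h<\kappa\delta,\qquad \Lambda^2\varepsilon(h)<\int_{R^\pm}W\,dx\,ds,\qquad \Big(2\Lambda^2+\frac1{2\kappa}\Big)\varepsilon(h)<h\min\{|J_1|,|J_2|\}.
\end{equation}

\begin{prop}\label{prop:connected}
If $h\in(0,h_0)$ and $n$ is large, then the closure of some component of $D_n\cap Q$ meets both $L_0$ and $L_1$.
\end{prop}

\begin{proof}
Each component $C$ of $D_n\cap Q$ is properly embedded in the open ball $Q$, so it divides $Q$ into two sides. We call \emph{half-faces} the four pieces of $G_0$ and $G_1$ over $R^+$ and $R^-$. They are connected and disjoint from $D_n$, so each of them is adjacent to a well-defined side of $C$. We say that $C$ is \emph{essential over $R^+$} if the two half-faces over $R^+$ are on different sides of $C$, and similarly for $R^-$.

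\medskip

\emph{Step 1: at most one component is essential over $R^+$, and at most one over $R^-$.} Suppose that two components are essential over $R^+$; the other case is the same. Then almost every fiber over $R^+$ meets $D_n$ at least twice. Since the signs alternate, one of these points lies in the set
\[
C'=\{q\in D_n\cap Q^+:\ \la Z,\nu\ra<0\}.
\]
Hence $d_{C'}\leq-1$ almost everywhere on $R^+$. Integrating~\eqref{eq:pointwise} over $C'$, and using~\eqref{eq:count} and Lemma~\ref{l:energy}, we get $\int_{R^+}W\leq\Lambda^2\varepsilon(h)$. This contradicts~\eqref{eq:h0}.

\medskip

\emph{Step 2: the inessential parts have small area.} Suppose that $C$ is not essential over $R^+$. The normal $\nu$ points to the same side of $C$ at all its points, and a fiber over $R^+$ starts and ends on the same side of $C$. So $d_C=0$ almost everywhere on $R^+$. By~\eqref{eq:pointwise} and~\eqref{eq:count},
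\[
\Area(C^+)\leq2\Lambda^2\int_{C^+}\mathbf e .
\]
The same holds over $R^-$. Let $\mathcal B$ be the union of the sets $C^+$ with $C$ not essential over $R^+$ and of the sets $C^-$ with $C$ not essential over $R^-$. By Lemma~\ref{l:energy}, $\Area(\mathcal B)\leq2\Lambda^2\varepsilon(h)$.

\medskip

\emph{Step 3: some component is essential over both $R^+$ and $R^-$.} Let $\mathcal B'$ be the image of $\mathcal B$ by the map $(x,s,y)\mapsto(0,s,y)$. Its area is at most $2\Lambda^2\varepsilon(h)$. By Lemma~\ref{l:energy}, the part of $A_n$ with $s\in J_1\cup J_2$ has area at most $\varepsilon(h)/(2\kappa)$. On the other hand, the rectangle $\{x=0,\ s\in J_i,\ 0<y<h\}$ has area $h|J_i|$. By~\eqref{eq:h0}, for $i=1,2$ this rectangle contains a point $q_i$ outside $\mathcal B'\cup A_n\cup D_n$.

The definition of $A_n$ gives $q_1\notin E_n$ and $q_2\in E_n$. Therefore a generic path in $Q$ from $q_1$ to $q_2$ crosses $D_n$ an odd number of times, and some component $C$ separates $q_1$ from $q_2$.

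Suppose that $C$ is not essential over $R^+$. Starting at $q_i$, let $x$ increase while $s$ and $y$ stay fixed. Along this segment $v$ is monotone with $|dv/dx|=|u_x|\geq\kappa$. Since $h<\kappa\delta$, the segment reaches a half-face over $R^+$ before $x=\delta$. It does not meet $C$, because $C^+\subset\mathcal B$ and $q_i\notin\mathcal B'$. Both half-faces over $R^+$ are on the same side of $C$, so $q_1$ and $q_2$ are on the same side too. This is a contradiction. Letting $x$ decrease, we see in the same way that $C$ is essential over $R^-$.

\medskip

\emph{Step 4: conclusion.} For $j=0,1$, the disk $D_n$ is a smooth embedded surface with boundary along $L_j\cap\pi^{-1}(R)$. So exactly one component $C_j$ of $D_n\cap Q$ is adjacent to this segment. A small half-circle around $L_j$ joins the two half-faces in $G_j$ and crosses $D_n$ exactly once, at a point of $C_j$.

Suppose that $C_0\neq C_1$. Then $C_0$ separates the two half-faces in $G_0$, but not the two half-faces in $G_1$. Hence $C_0$ is essential over exactly one of $R^+$ and $R^-$. In particular, it differs from the component found in Step 3, which contradicts Step 1. Thus $C_0=C_1$.
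\end{proof}

\begin{remark}
Heuristically, formula~\eqref{eq:areaD} says that, to first order in $h$, half a turn of a helicoid with its axis over $(0,r)$ has area equal to a constant plus $2h\int_{s_0}^rk\,ds$. This is least at $r=s_0$, where the fiber is orthogonal to the graphs. The same orthogonality holds for the singular curves of limits of embedded minimal disks in $\R^3$~\cite{Me}, and it is related to the balancing of helicoids in~\cite{TW}. These observations motivated Proposition~\ref{prop:graph}, but the proofs do not use them.
\end{remark}

\section{Non-proper minimal planes in $\mathrm{Sol}_3$}\label{sec:examples}

We now reflect the disks $D_n$ and let $n$ tend to infinity, keeping $h$ fixed.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $h\in(0,h_0)$. Let $\Sigma_n$ be the union of the images of $D_n\cap\pi^{-1}(\Omega_n)$ by the group generated by $\rho_0$ and $\rho_1$. Each slab contains one copy, and consecutive copies are glued along a segment of some $L_j$. By the reflection principle, $\Sigma_n$ is a smooth minimal surface. It is properly embedded in $\pi^{-1}(\Omega_n)$, it is homeomorphic to a plane, and
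\begin{equation}\label{eq:lines}
\Sigma_n\cap G_j=L_j\cap\pi^{-1}(\Omega_n)\qquad\text{for every }j\in\Z .
\end{equation}

A compact subset of $\cU$ meets finitely many slabs, so Corollary~\ref{cor:area} bounds the area of $\Sigma_n$ on it. By Theorem~\ref{th:compact} and a diagonal argument, a subsequence converges to a minimal surface $\Sigma_\infty$ properly embedded in $\cU$. This surface contains all the lines $L_j$, and it is invariant by $\rho_0$ and $\rho_1$.

Proposition~\ref{prop:connected} provides compact connected subsets of $\Sigma_n\cap\overline Q$ which meet $L_0$ and $L_1$. A Hausdorff limit of these sets is connected, lies in $\Sigma_\infty$ and meets both lines. Hence $L_0$ and $L_1$ lie in the same component $\Sigma$ of $\Sigma_\infty$. This component is invariant by $\rho_0$ and $\rho_1$. So it contains every $L_j$ and it is invariant by the translation $\rho_1\circ\rho_0$, which is item (2). Note that no $G_j$ is a component of $\Sigma_\infty$, since $G_j$ contains $L_j$ but not $L_{j+1}$.

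\medskip

\emph{Step 1: $\Sigma_\infty\cap G_j=L_j$, and $\Sigma$ has multiplicity one.} Suppose that $\Sigma_\infty$ meets $G_j$ outside $L_j$. Then it does so transversely at some point outside $L_j$ where the convergence is smooth. Hence $\Sigma_n$ meets $G_j$ outside $L_j$ for large $n$, contradicting~\eqref{eq:lines}.

Now take a point of $L_0$ where $\Sigma$ is transverse to $G_0$ and the convergence is smooth. Near this point, each sheet of $\Sigma_n$ meets $G_0$ in an arc close to $L_0$. By~\eqref{eq:lines}, this arc runs along $L_0$. Since the sheets are disjoint, there is only one of them. Thus the convergence is smooth with multiplicity one along all of $\Sigma$.

\medskip

\emph{Step 2: $\Sigma$ is a plane.} Let $\gamma\subset\Sigma$ be a simple closed curve. It is a limit of simple closed curves $\gamma_n\subset\Sigma_n$, which bound disks $\Delta_n\subset\Sigma_n$. Since $\Omega$ is convex, the convex hull property shows that all the $\Delta_n$ lie in a fixed compact subset of $\cU$. In that set, $\Sigma$ is at positive distance from the other components of $\Sigma_\infty$. As $\Delta_n$ is connected, for large $n$ it lies in the part of $\Sigma_n$ which is a normal graph over $\Sigma$. Projecting $\Delta_n$ to $\Sigma$, we see that $\gamma$ is null-homotopic in $\Sigma$. So $\Sigma$ is simply-connected. It is not compact, and item (1) follows.

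\medskip

\emph{Step 3: $\Sigma$ is complete.} Suppose that $\Sigma$ contains a divergent path of finite length. This path converges to a point $q\in\Sol$. Since $\Sigma$ is properly embedded in $\cU$, we have $q\in\partial\cU$. So the path eventually avoids $\{x=0\}$. By Step 1 it then meets no $G_j$, and therefore $v$ is bounded along it. The coordinate $y$ is bounded too, so $u=y-v$ is bounded along the path. This contradicts items (1) and (2) of Proposition~\ref{prop:graph}.

\medskip

\emph{Step 4: the closure of $\Sigma$ is $\Sigma\cup\partial\cU$.} Every component of $\Sigma_\infty$ divides the simply-connected set $\cU$ into two sides. By Step 1, each $G_j^+$ lies on one side of $\Sigma$. We claim that $G_0^+$ and $G_1^+$ lie on different sides.

Take a segment $\alpha=\{p\}\times[0,h]$, with $p\in\Omega^+$, which is transverse to $\Sigma_\infty$ and avoids the points where the convergence is not smooth. For large $n$ it crosses $\Sigma_n$ transversely an odd number of times, since exactly one of its endpoints is adjacent to $E_n$. So the number of its crossings with $\Sigma_\infty$, counted with multiplicity, is odd. A component $\Sigma'\neq\Sigma$ is disjoint from the connected set $G_0\cup\Sigma\cup G_1$, which contains both endpoints of $\alpha$. Hence $\alpha$ crosses $\Sigma'$ an even number of times. It follows that $\alpha$ crosses $\Sigma$ an odd number of times, as claimed. By periodicity, $G_{2j}^+$ and $G_{2j+1}^+$ lie on different sides of $\Sigma$ for every $j$.

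Let $q$ be any point over $\ell$, and approach it from $\cU^+$ keeping $s$ and $y$ fixed. Then $u\to+\infty$ and $v\to-\infty$. So this segment crosses all the $G_j^+$ with $j$ sufficiently negative, and it meets $\Sigma$ at points arbitrarily close to $q$. Applying $\rho_0$, we obtain the same conclusion for the other component of $\partial\cU$. Since $\Sigma$ is closed in $\cU$, this proves item (3). In particular $\Sigma$ is not closed in $\Sol$, so it is not proper.
\end{proof}

\begin{remark}
The two components of $\partial\cU$ are minimal walls with induced metric $10s^{-2}ds^2+s^2dy^2$, so they are hyperbolic planes of curvature $-\frac1{10}$. The flat minimal planes $\{z=c\}$ behave differently: by the half-space theorem of Daniel, Meeks and Rosenberg~\cite{DMR}, a properly immersed minimal surface on one side of such a plane is another one of them. Our construction uses that the walls do not have this property, as the graph of $u$ shows.
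\end{remark}

\begin{remark}
Theorem~\ref{th:main} refutes the conjecture at the critical value $H=\frac12\Ch(X)$, which the conjecture includes and which, in $\R^3$, is the case of minimal surfaces. We make no claim about part (a) for $H>\frac12\Ch(X)$, about minimal surfaces in the Heisenberg space, or about part (b).
\end{remark}

\end{document}
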